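\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\str}{str}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
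\newcommand{\G}{\mathfrak{G}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ot}{\otimes}
\newcommand{\Gam}{\varGamma}
\newcommand{\gd}{\varGamma^{\wedge}}
\newcommand{\gl}{\varGamma_{\mathrm L}}
\newcommand{\Lam}{\varLambda}
\newcommand{\Li}{\varLambda_{\mathrm{inv}}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ort}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}

\title{The de Rham Cohomology Ring\\ of the Classical Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gam=\Gam_{\tau,z}$ be an $N^2$-dimensional bicovariant calculus on $\GL_q(N)$, $\SL_q(N)$, $\Ort_q(N)$, $\SO_q(N)$, or $\Sp_q(N)$. We compute the de Rham cohomology ring of Woronowicz' external algebra for every $q$ which is not a root of unity and every admissible $z$. Apart from the closed powers of the quantum determinant, it is the tensor product of the cohomology of the Lie algebra with an exterior algebra. The latter has a single generator, of degree one, in type A, and one generator in every odd degree in types B, C, and D. We also find the Poincar\'e series of the left-coinvariant forms and show that in types B, C, and D they do not form a quadratic algebra. The main tools are a twisted loop superalgebra of $\mathfrak{psl}(N|N)$ and the homology of configuration spaces.
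\end{abstract}

\section{Introduction}

Woronowicz \cite{Wo} attached to each bicovariant first order differential calculus $\Gam$ on a Hopf algebra a complex $\gd$ of differential forms. The basic examples are the $N^2$-dimensional calculi $\Gam_{\tau,z}$ on the quantum groups of types A, B, C, and D. For $\mathrm{SU}_q(2)$ the cohomology was computed by Grie\ss l \cite{Gr}, and in type A the algebra $\gd$ was described by Sch\"uler \cite{Sc}.

The work closest to ours is that of Heckenberger and Sch\"uler \cite{HS}. They assume that $q$ is transcendental, and for $\GL_q(N)$ that $z$ is regular or belongs to one special family. By means of a Laplace--Beltrami operator they reduce the cohomology to that of the coinvariant forms. In type A these forms are closed, and the cohomology is thereby determined. In the other types they are not closed, and only the first Betti numbers $1,1,0,2,2$ were obtained, by computer. Beggs and Brzezi\'nski \cite{BB} later proved a reduction to coinvariant forms for every cosemisimple Hopf algebra with $H^0=\C$, but this does not compute the cohomology. As far as we know, in types B, C, and D neither the cohomology nor the dimensions of the spaces of forms have been determined for any $q$.

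Our first main result (Theorem~\ref{t-co}) gives the cohomology ring in all four types, for all admissible $z$, and for all $q$ which are not roots of unity. Our second main result (Theorem~\ref{t-ext}) gives the dimensions of the spaces of left-coinvariant forms. It settles the two conjectures of \cite{HS98}: the external algebra of $\Sp_q(N)$ is infinite dimensional, as conjectured, but in types B, C, and D its relations are not generated in degree two. We do not use the Laplace--Beltrami operator and make no claim about harmonic forms.

The proof has two parts. For formal $q$ we show that the left-coinvariant forms are a flat deformation of the enveloping algebra of an explicit Lie superalgebra. Proving flatness by quantisation is an idea of Etingof and Kazhdan \cite{EK}; we use \v Severa's construction \cite{Se}. To reach all $q$ we express both the antisymmetriser and the differential through the homology of configuration spaces. For the antisymmetriser this goes back to Schechtman and Varchenko \cite{SV}, see also \cite{KaS}. We then compare with algebraic de Rham cohomology and apply the Gelfond--Schneider theorem, following an idea of Simpson \cite{Si}.

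Section~\ref{s-pre} recalls the calculi and Section~\ref{s-main} states the results. Section~\ref{s-red} contains the reduction to coinvariant forms. The Lie superalgebra is introduced in Section~\ref{s-lie}, and Section~\ref{s-formal} treats transcendental $q$. In Section~\ref{s-ind} we show that the dimensions do not depend on $q$. The proofs are completed in Section~\ref{s-proof}.

Throughout, $q\in\C^\times$ is not a root of unity, except in Section~\ref{s-formal} where it is formal, and a square root of $q$ is fixed. Graded algebras and their tensor products obey the sign rule. We write $H$ for cohomology, $\ext$ for an ordinary exterior algebra, and $i=\sqrt{-1}$. Lower indices of an operator indicate the tensor factors on which it acts.

\section{Preliminaries}\label{s-pre}

Details on the first two subsections can be found in \cite[Chapters 13, 14]{KS} and \cite[Section 2]{HS}.

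\subsection*{Differential calculi on quantum groups}
Let $G_q$ be $\GL_q(N)$ or $\SL_q(N)$ with $N\ge2$ (type A), or $\Ort_q(N)$, $\SO_q(N)$, or $\Sp_q(N)$ with $N\ge3$ (types B, C, D). Let $\g$ be the corresponding Lie algebra $\mathfrak{sl}_N$, $\mathfrak{so}_N$, or $\mathfrak{sp}_N$, and let $V$ be the vector representation of $\g$ or of $U_q(\g)$. By $\A=\mathcal O(G_q)$ we mean the Hopf algebra of matrix coefficients of the tensor representations of $U_q(\g)$, the latter being extended by the centre for $\GL_q(N)$ and by a reflection for $\Ort_q(N)$. For transcendental $q$ this is the usual algebra given by generators and relations. It is cosemisimple. The simple comodules on which $U_q(\g)$ acts trivially are the powers of the central group-like quantum determinant $\DD$. We have $\DD^2=1$ for $\Ort_q(N)$, and $\DD=1$ for $\SL_q(N)$, $\SO_q(N)$, and $\Sp_q(N)$.

The calculus $\Gam=\Gam_{\tau,z}$ depends on a sign $\tau$ and on an \emph{admissible} number $z$ (called $2$-admissible in \cite{HS}). This means $z\ne0$ for $\GL_q(N)$, $z^N=q^2$ for $\SL_q(N)$, $z=1$ for $\SO_q(2n+1)$, and $z=\pm1$ otherwise. The Yetter--Drinfeld module $\gl$ of left-coinvariant $1$-forms is $V\ot V^*$. The half-braiding of one factor comes from the braiding $c$ of $U_q(\g)$-modules and that of the other from $c^{-1}$; the sign $\tau$ decides which. The number $z$ rescales the action of the matrix coefficients of $V$ and cancels in the braiding
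\begin{equation}\label{e-sig}
\sigma(\alpha\ot\beta)=\beta_{(0)}\ot(\alpha\triangleleft\beta_{(1)})
\end{equation}
of $\gl$. Let $\theta\in V\ot V^*$ be the canonical invariant element.

\subsection*{Exterior algebras}
For $w\in S_k$ let $\sigma_w^{\pm}$ be the product of the $\sigma_j^{\pm1}$ along a reduced expression of $w$. Put $A_k^\pm=\sum_w\sgn(w)\sigma_w^\pm$ and $A_k=A_k^+$. If $w_0$ is the longest element, then $\sigma^+_{w_0}A_k^-=\sgn(w_0)A_k^+$. Hence $\ker A_k^+=\ker A_k^-$. Woronowicz' external algebra is $\gd=\A\Lam\cong\A\ot\Lam$, where
\[
\Lam=\bigoplus_{k\ge0}\gl^{\ot k}/\ker A_k
\]
is the algebra of left-coinvariant forms. The differential is $\dd\rho=\theta\rho-(-1)^k\rho\theta$ for $\rho$ of degree $k$. We write $\Li$ for the $U_q(\g)$-invariants in $\Lam$. The differential graded algebras $\Lam$ and $\Li$ depend only on $\g$, $q$, and $\tau$.

The algebra $\gd$ is a graded Hopf algebra in which $\theta$ is primitive. So $\dd$ is a coderivation, and $H(\gd)$ is a graded Hopf algebra \cite{Br}.

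\subsection*{Forms as endomorphisms}
Put $W_k=\End(V^{\ot k})$ and let $E_k\subset W_k$ be the space of intertwiners. The next lemma is a version of the twist used in \cite{Sc,HS98}.

\begin{lemma}\label{l-end}
There are isomorphisms of $U_q(\g)$-modules $\mu_k\colon\gl^{\ot k}\to W_k$ which turn $\sigma_j$ into conjugation by $c_j$, or by $c_j^{-1}$, according to $\tau$. They send $\theta$ to $\id_V$, and tensor products of invariant elements to tensor products of intertwiners.
\end{lemma}

\begin{proof}
Up to a mirror image, the strands $V$ pass over and the strands $V^*$ pass under everything they braid with. Define $\mu_k$ by moving each factor $V^*$ to the right, under all factors that follow it. The result lies in $V^{\ot k}\ot(V^{\ot k})^*$. The strands $V$ always lie above the strands $V^*$, so the two families can be treated separately. On the first family $\mu_k\sigma_j\mu_k^{-1}$ is $c_j$. On the second $\mu_k$ is a half twist, which reverses the numbering, and we obtain the transpose of $c_j^{-1}$. The last assertion holds because an invariant element can be pulled through a crossing.
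\end{proof}

As $\ker A_k^+=\ker A_k^-$, the sign $\tau$ does not affect the following numbers, and we take $\sigma_j(b)=c_jbc_j^{-1}$. For $b\in E_k$ we have
\begin{equation}\label{e-d}
\dd b=1\ot b-(-1)^kb\ot1,\qquad 1\ot b=\sigma_1\cdots\sigma_k(b\ot1).
\end{equation}
Put
\[
r_k=\rank(A_k|W_k),\qquad r_k'=\rank(A_k|E_k),\qquad r_k''=\rank(A_{k+1}\dd|E_k).
\]
By complete reducibility,
\begin{equation}\label{e-ranks}
\dim\Lam^k=r_k,\qquad \dim H^k(\Li)=r_k'-r_k''-r_{k-1}''.
\end{equation}
These ranks are given by linear algebra over $\Q(q^{1/2})$. So they have the same values for all transcendental $q$, which we call the \emph{generic} values.

\subsection*{The Knizhnik--Zamolodchikov equations}
Let $C\in\g\ot\g$ be the Casimir tensor of the invariant form used to define $U_q(\g)$. This form is a rational multiple of the trace form of $V$. The KZ equations on $V^{\ot k}$ are
\[
\frac{\partial\Psi}{\partial x_j}=\hbar\sum_{l\ne j}\frac{C_{jl}}{x_j-x_l}\,\Psi,\qquad j=1,\dots,k.
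\]
The \emph{Drinfeld category} consists of the finite dimensional $\g$-modules, with the associator defined by these equations and with braiding $Pe^{\pi i\hbar C}$, where $P$ is the flip. We use the theorem of Drinfeld and Kazhdan--Lusztig \cite{Dr,KL,NT}: for $\hbar\in\C\setminus\Q$ and $q^{1/2}=e^{\pi i\hbar/2}$, this category is braided equivalent to the category of finite dimensional $U_q(\g)$-modules of type $1$, and the equivalence preserves highest weights. For formal $\hbar$ the same holds over $\C[[\hbar]]$, by a twist which is trivial modulo $\hbar$.

Hence $r_k$, $r_k'$, and $r_k''$ can be computed in the Drinfeld category, with tensor powers bracketed from the left. There $E_k=\End_\g(V^{\ot k})$, and the $\sigma_j$ give the monodromy of the KZ equations with $C_{jl}$ replaced by $\ad C_{jl}$. The element $b\in W_k$ corresponds to the solution $\Psi_kb\Psi_k^{-1}$ on the chamber $x_1<\dots<x_k$. Here $\Psi_1=1$ and
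\begin{equation}\label{e-psi}
\Psi_{k+1}=\Theta\cdot x_{k+1}^{\hbar(C_{1,k+1}+\dots+C_{k,k+1})}\,(\Psi_k\ot1),
\end{equation}
where $\Theta$ is holomorphic near $x_{k+1}=\infty$ and equal to $1$ there.

\section{Main Results}\label{s-main}

The Lie algebra cohomology $H(\g)$ is an exterior algebra on generators of the degrees
\[
\begin{array}{ll}
3,5,\dots,2N-1&\text{for }\mathfrak{sl}_N,\\
3,7,\dots,4n-1&\text{for }\mathfrak{so}_{2n+1}\text{ and }\mathfrak{sp}_{2n},\\
3,7,\dots,4n-5\text{ and }2n-1&\text{for }\mathfrak{so}_{2n}.
\end{array}
\]
Let $\eta_k$ denote a generator of degree $k$, and put $\BB=H^0(\gd)\subset\A$.

\begin{theorem}\label{t-co}
Suppose that $q$ is not a root of unity. Let $G_q$ be any of the quantum groups above and let $\Gam=\Gam_{\tau,z}$, where $z$ is any admissible number.

\textup{(a)} There are isomorphisms of graded algebras $H(\gd)\cong\BB\ot H(\Lam)$ and
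\[
H(\Lam)\cong H(\Li)\cong
\begin{cases}
H(\g)\ot\ext(\eta_1)&\text{in type A},\\
H(\g)\ot\ext(\eta_1,\eta_3,\eta_5,\eta_7,\dots)&\text{in types B, C, D}.
\end{cases}
\]

\textup{(b)} For $\GL_q(N)$ we have $\BB=\C[\DD^m,\DD^{-m}]$ if $q^2z^{-N}$ is a root of unity of order $m$. For $\Ort_q(N)$ we have $\BB=\C\oplus\C\DD$ if $z^N=1$. In all other cases $\BB=\C$.
\end{theorem}

\begin{theorem}\label{t-ext}
Suppose that $q$ is not a root of unity. In type A the Poincar\'e series of $\Lam$ is $(1+t)^{N^2}$. In types B, C, and D it is
\[
\prod_{j\ge0}\frac{(1+t^{2j+1})^{N^2}}{(1-t^{4j+2})^{2(N^2-1-\dim\g)}\,(1-t^{4j+4})^{2\dim\g}},
\]
and the ideal generated by $\ker(1-\sigma)$ is strictly smaller than $\ker A_6$ in degree $6$.
\end{theorem}

\begin{remarks}
(i) In types B, C, and D with $N\ne4$, the Poincar\'e series of $H(\Lam)$ begins with $1+t+2t^3+2t^4$. This agrees with the computer calculation in \cite{HS}.

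(ii) For $\Ort_q(3)$, Theorem~\ref{t-ext} gives the dimensions $1,9,46,183,628,1938,5513$ in degrees $0$ to $6$. For the quadratic algebra the numbers $1,9,46,183,628,1938,5514$ were found by computer in \cite{HS98}.

(iii) Some of the eigenvalues of $A_3$ listed in \cite{HS98} vanish at values of $q$ which are not roots of unity, and it is suggested there that $\ker A_3$ may jump. By Theorem~\ref{t-ext} it does not. At such values $A_3$ only fails to be diagonalisable.

(iv) The hypothesis on $q$ cannot be dropped. For $\SL_q(2)$ at a root of unity of odd order $m>1$, the $m$-th powers of the matrix generators are closed \cite[Section 3]{GM}. So already $H^0$ is infinite dimensional.
\end{remarks}

\section{Reduction to coinvariant forms}\label{s-red}

The following argument is essentially that of \cite[Proposition 2.2, Corollary 3.5]{BB}, where the conclusion is drawn for $\BB=\C$.

\begin{proposition}\label{p-red}
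The multiplication $\BB\ot H(\Lam)\to H(\gd)$ is bijective. For $\SL_q(N)$, $\SO_q(N)$, and $\Sp_q(N)$ we have $H(\gd)=H(\Lam)=H(\Li)$.
\end{proposition}

\begin{proof}
Write $H=H(\gd)$. The components $H^k\to H^0\ot H^k$ and $H^k\to H^k\ot H^0$ of its coproduct are the maps induced by the left and right coactions of $\A$. So both coactions take values in the Hopf subalgebra $\BB=H^0$. In particular $H$ is a left Hopf module over $\BB$. By the structure theorem for Hopf modules it is the tensor product of $\BB$ and its left coinvariants. Since $\A$ is cosemisimple, taking coinvariants commutes with cohomology, and the first assertion follows. In the three cases named, $\BB=\C$ by Lemma~\ref{l-B} below. Then both coactions on $H$ are trivial, which gives the second assertion.
\end{proof}

\begin{lemma}\label{l-B}
The algebra $\BB$ is as stated in Theorem~\ref{t-co}\,\textup{(b)}, and it is central in $\gd$.
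\end{lemma}

\begin{proof}
As a subcoalgebra, $\BB$ is a sum of coefficient spaces of simple comodules. Let $Y$ be one of these comodules. The quantum tangent space of $\Gam$ is spanned by the entries of $S(\ell^{\mp})\ell^{\pm}-I$, where $\ell^\pm$ are the matrices of $L$-functionals \cite[Section 2]{HS}. Hence $\ell^+$ and $\ell^-$ agree on $Y$.

Let $\epsilon_1,\dots,\epsilon_N$ be the weights of $V$. On a vector of weight $\lambda$ in $Y$, the $j$-th diagonal entry of $\ell^\pm$ acts by $q^{\pm(\lambda,\epsilon_j)}$ times a scalar independent of $j$. Thus $q^{2(\lambda,\epsilon_j-\epsilon_l)}=1$ for all $j,l$. Since $q$ is not a root of unity, every weight of $Y$ vanishes on the Cartan subalgebra of $\g$. So $Y$ corresponds to a power of $\DD$.

The matrices $\ell^\pm(\DD)$ are scalar, and their values \cite[Section 6]{HS} give $\rho\DD=\chi^\tau\DD\rho$ for $\rho\in\gl$. Here $\chi=q^2z^{-N}$ for $\GL_q(N)$ and $\chi=z^N$ for $\Ort_q(N)$. Therefore $\dd\DD^n=(\chi^{\tau n}-1)\DD^n\theta$, and both assertions follow.
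\end{proof}

\section{A graded Lie superalgebra}\label{s-lie}

We define a $\Z$-graded Lie superalgebra $\G$ whose parity is the degree modulo $2$. It has a non-degenerate invariant form which pairs $\G_k$ with $\G_{-k}$. Moreover $\G_0=\g\oplus\g$ acts on $\G_1=\End V$ by $(a,a')b=ab-ba'$, and the form on $\G_0$ is the difference of the two trace forms.

In type A let $\G=\mathfrak{psl}(N|N)$ with the supertrace form. The upper and lower off-diagonal blocks are $\G_1$ and $\G_{-1}$.

In types B, C, and D let $b^\dagger$ be the adjoint of $b\in\End V$ with respect to the bilinear form defining $\g$. Then $\End V=\g\oplus\p\oplus\C I$, where $\p\ne0$ is the space of traceless self-adjoint matrices. Put
\[
b_\pm=\begin{pmatrix}0&b\\ \pm b^\dagger&0\end{pmatrix}\in\mathfrak{gl}(N|N).
\]
Let $\mathfrak l_{\pm1}$ consist of all $b_\pm$. Let $\mathfrak l_0$ and $\mathfrak l_2$ consist of all $\diag(a,a')$ with $a,a'$ skew-adjoint and self-adjoint, respectively. Matrix multiplication shows that this is a $\Z/4$-grading of $\mathfrak{gl}(N|N)$. The loop superalgebra $\bigoplus_{k\in\Z}\mathfrak l_k\zeta^k$ carries the non-degenerate invariant form
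\[
\langle u\zeta^k,u'\zeta^l\rangle=\delta_{k+l,0}\str(uu').
\]
Let $\mathbf 1$ be the unit matrix of size $2N$. The elements $\mathbf 1\zeta^k$, $k\equiv2\bmod4$, span an isotropic central ideal $\mathfrak z$. We put $\G=\mathfrak z^\perp/\mathfrak z$. Thus
\begin{equation}\label{e-G}
\G_k\cong\g\oplus\g,\quad\End V,\quad\p\oplus\p,\quad\End V\qquad\text{for }k\equiv0,1,2,3\bmod 4.
\end{equation}
We also need $\G'=\mathfrak z'^\perp/\mathfrak z'$, where $\mathfrak z'$ is defined like $\mathfrak z$ but with $k=6$ left out. It has one more dimension in the degrees $\pm6$ and agrees with $\G$ in all other degrees.

Let $\n$ and $\n'$ be the positive parts of $\G$ and $\G'$. In all types let $\theta\in\G_1$ correspond to $I$. Then $[\theta,\theta]=0$, so $\ad\theta$ is a differential on $\n$. It commutes with the diagonal subalgebra $\g\subset\G_0$.

\begin{lemma}\label{l-lie}
\textup{(i)} Both $\n$ and $\n'$ are generated by $\G_1$.

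\textup{(ii)} If $u\in\G_k$, $k\ge2$, and $[\G_{-1},u]=0$, then $u=0$.

\textup{(iii)} As a $\g$-module, $H(\n,\ad\theta)=\g\oplus\mathfrak y$, where $\g$ lies in degree $1$ and $\mathfrak y$ is trivial. In type A, $\mathfrak y=\C\theta$. In the other types $\mathfrak y$ has dimension one in each odd positive degree and is zero in even degrees.
\end{lemma}

\begin{proof}
In type A we have $\n=\G_1$ and there is nothing to prove. In the other types, omitting powers of $\zeta$,
\[
[\theta,b_\pm]=\diag(b\pm b^\dagger,b\pm b^\dagger),\qquad [\theta,\diag(a,a')]=(a'-a)_\pm .
\]
In the second formula the sign is $+$ on $\mathfrak l_0$ and $-$ on $\mathfrak l_2$. Hence $\ad\theta$ on $\G_k$ has the following kernel and image, where $\Delta$ denotes a diagonal copy:
\[
\begin{array}{c|cccc}
k\bmod4&0&1&2&3\\ \hline
\text{kernel}&\Delta\g&\g\oplus\C I&\Delta\p&\p\oplus\C I\\
\text{image}&\g&\Delta\p&\p&\Delta\g
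\end{array}
\]
This proves (iii).

The space $[\G_1,\G_k]$ is a $\G_0$-submodule of $\G_{k+1}$ containing the image in the table. For even $k$ the module $\G_{k+1}$ is irreducible. For odd $k$ it is generated by the diagonal, since $[\g,\g]=\g$ and $[\g,\p]=\p$. This proves (i) for $\n$. For $\n'$ note in addition that $[\theta,I_+\zeta^5]=2\cdot\mathbf 1\zeta^6$.

Conjugation by $\diag(iI,I)$ together with $\zeta\mapsto\zeta^{-1}$ is an automorphism of $\G$ which reverses degrees. So $[\G_{-1},\G_{1-k}]=\G_{-k}$ for $k\ge2$. An element $u$ as in (ii) is orthogonal to this space, and hence zero.
\end{proof}

\section{The formal deformation}\label{s-formal}

In this section $R=\C[[\hbar]]$ and $q=e^{\pi i\hbar}\in R$. Since $q$ is transcendental over $\Q$, ranks over $R$ have their generic values. A bar denotes reduction modulo $\hbar$. Let $T$ be the tensor algebra of $\G_1=\End V$. Put $T_R=\bigoplus_kT_k[[\hbar]]$, $J=\bigoplus_k\ker A_k$, and $\Lam_R=T_R/J$. The components of $\Lam_R$ are free over $R$. The identifications of Section~\ref{s-pre} are trivial modulo $\hbar$. So $\bar J\subset T$ may be computed either from the $R$-matrix or from the KZ equations.

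\subsection*{Flatness}
Here we use the KZ equations. Rescale the form on $\G$ so that the Casimir tensor of $\G_0$ is $C^0=(C,-C)$. Then $C^0_{jl}$ acts on $T_k=W_k$ by $\ad C_{jl}$. Hence $T_R$ is the tensor Hopf algebra of the odd object $\G_1$ in the Drinfeld category of $\G_0$, and $A_k$ is the component $T_k\to T_1^{\ot k}$ of its iterated coproduct.

We use the following result of \v Severa \cite[Theorem 1, Proposition 2; compare Example 3]{Se}. Let $\mathcal M$ and $\mathcal M_0$ be linear symmetric monoidal categories with infinitesimal braidings. Let $Q$ be a cocommutative coalgebra in $\mathcal M$ such that the infinitesimal braiding of $Q\ot Q$ vanishes on the image of the coproduct. Let $F\colon\mathcal M\to\mathcal M_0$ be a linear symmetric comonoidal functor which intertwines the infinitesimal braidings. Assume that the natural maps
\begin{equation}\label{e-adapt}
F(Q)\to\mathbf 1,\qquad F(Y\ot Q\ot Y')\to F(Y\ot Q)\ot F(Q\ot Y')
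\end{equation}
are invertible for all $Y,Y'$. Then $F(Q\ot Q)$ is a Hopf algebra in $\mathcal M_0$, and it deforms to a Hopf algebra in the braided category obtained from $\mathcal M_0$ by the associator.

\begin{lemma}\label{l-sev}
There is a graded ideal $K\subset J$ of $T_R$ such that $T_R/K$ is free over $R$ and $T/\bar K=U(\n)$. In types B, C, and D there is also such an ideal $K'$ with $T/\bar K'=U(\n')$.
\end{lemma}

\begin{proof}
Let $\mathcal M$ and $\mathcal M_0$ be the categories of non-negatively graded modules over $\G$ and over $\G_0$ with finite dimensional components. The Casimir tensor of $\G$ is $\sum_kC^k$ with $C^k\in\G_k\ot\G_{-k}$. Only finitely many terms act on a given vector, so it defines an infinitesimal braiding on $\mathcal M$. On $\mathcal M_0$ we take $C^0$.

Put $F(Y)=Y/\n Y$. This functor intertwines the infinitesimal braidings, because each $C^k$ with $k\ne0$ has one leg in $\n$. Let $Q=U(\n)v$ be the module induced from the trivial module $\C v$ of $\bigoplus_{k\le0}\G_k$, with $v$ group-like. Every $C^k$ kills $v\ot v$, and $v$ generates $Q$, so the condition on $Q$ holds. Since $Q$ is free of rank one over $U(\n)$, the map $y\mapsto[y\ot v]$ identifies $Y$ with $F(Y\ot Q)$. In the same way the second map in \eqref{e-adapt} becomes the identity of $Y\ot Y'$, and $F(Q)=\C$. The undeformed Hopf algebra $F(Q\ot Q)$ is $U(\n)$.

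We obtain a connected graded Hopf algebra $\mathcal U$ in the Drinfeld category of $\G_0$ which is free over $R$ and reduces to $U(\n)$. Its component $\G_1[[\hbar]]$ of degree one is primitive. So there is a Hopf algebra map $T_R\to\mathcal U$, and it is surjective by Lemma~\ref{l-lie}\,(i) and Nakayama's lemma. Let $K$ be its kernel. The map $A_k$ is a component of the iterated coproduct and therefore factors through $\mathcal U$. Hence $K\subset J$. The same proof applies to $\G'$.
\end{proof}

\begin{proposition}\label{p-flat}
We have $K=J$. Thus $\Lam_R/\hbar\Lam_R=U(\n)$ as graded Hopf algebras.
\end{proposition}

\begin{proof}
The ideal $J$ is a Hopf ideal. So the image $\mathfrak j$ of $\bar J$ in $U(\n)$ is a graded Hopf ideal, and it is zero in degrees $0$ and $1$. By Nakayama's lemma it suffices to show that $\mathfrak j=0$.

We claim that $\mathfrak jv\subset Q$ is stable under $\G_{-1}$. We have $A_k^\pm=(A_{k-1}^\pm\ot1)B^\pm$, where
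\[
B^\pm=\sum_{j=1}^k(-1)^{k-j}\sigma_{k-1}^{\pm1}\cdots\sigma_j^{\pm1}.
\]
So both $B^+$ and $B^-$ map $J_k$ to the direct summand $J_{k-1}\ot\G_1$. The associator is $1+O(\hbar^2)$, hence $\sigma_j^{\pm1}=P_j(1\pm\pi i\hbar\,C^0_{j,j+1})+O(\hbar^2)$. It follows that the reduction of $(B^+-B^-)/2\pi i\hbar$, which is
\[
\sum_{j=1}^k(-1)^{k-j}P_{k-1}\cdots P_j\sum_{l>j}C^0_{jl},
\]
maps $\bar J_k$ to $\bar J_{k-1}\ot\G_1$. Apply this operator to $u_1\ot\dots\ot u_k$ and pair the last factor with $e\in\G_{-1}$. If $h_a$ and $h^a$ are dual bases of $\G_0$, then $\sum_a\langle e,[h_a,u]\rangle h^a=-[e,u]$. Up to a sign depending only on $k$, the image of the result in $Q$ is therefore
\[
\sum_{j=1}^k(-1)^{j-1}u_1\cdots u_{j-1}[e,u_j]u_{j+1}\cdots u_kv=e\,u_1\cdots u_kv .
\]
This proves the claim.

Suppose that $u\in\mathfrak j$ is non-zero of minimal degree $k\ge2$. Then $u$ is primitive, so $u\in\G_k$. For $e\in\G_{-1}$ we have $[e,u]v=euv=0$, by the claim and the minimality of $k$. Hence $[e,u]=0$, contrary to Lemma~\ref{l-lie}\,(ii).
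\end{proof}

\subsection*{Cohomology}

\begin{proposition}\label{p-gen}
For transcendental $q$ the graded spaces $H(\Li)$ and $H(\g)\ot\ext\mathfrak y$ have the same dimensions.
\end{proposition}

\begin{proof}
We return to the $R$-matrix description of $\Lam_R$. Let $p$ be the natural projection onto the invariants of the quantised enveloping algebra, and put $M=p\Lam_R$. This is a complex of free $R$-modules of finite rank. By Proposition~\ref{p-flat} its reduction is $U(\n)^\g$ with differential $\ad\theta$.

Let $\underline\Delta$ be the braided coproduct of $\Lam_R$. We show that $\delta=(p\ot p)\underline\Delta\colon M\to M\ot M$ is a chain map. By \eqref{e-sig},
\[
\sigma(\alpha\ot\theta)=\theta\ot\alpha,\qquad (p\ot1)\sigma(\theta\ot\alpha)=p\alpha\ot\theta .
\]
Also $p$ commutes with left and right multiplication by $\theta$. If $\underline\Delta\rho=\sum\alpha\ot\beta$, then $\underline\Delta\dd\rho$ is the graded commutator of $\theta\ot1+1\ot\theta$ with $\sum\alpha\ot\beta$ in the braided tensor product. Applying $p\ot p$ gives
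\[
\delta\dd\rho=\sum\bigl(\dd p\alpha\ot p\beta+(-1)^{\deg\alpha}p\alpha\ot\dd p\beta\bigr),
\]
as required.

We now use the Bockstein spectral sequence of $M$, as in \cite{Bw}. Its first term is $H(\bar M)$, and its limit has the ranks of $H(M)$ as its dimensions. Since the product and $\delta$ are chain maps, its differentials are derivations and coderivations.

By \cite[Appendix B, Proposition 2.1]{Qu} we have $H(U(\n))=U(H(\n))$ as Hopf algebras. By Lemma~\ref{l-lie}\,(iii), $H(\n)$ lies in odd degrees and so is abelian. Hence
\[
H(\bar M)=(\ext\g)^\g\ot\ext\mathfrak y .
\]
On the first factor $\delta$ is dual to the product of $(\ext\g^*)^\g=H(\g)$. By the theorem of Hopf, Koszul, and Samelson \cite{Ko}, this factor is the exterior algebra on its primitive elements, which have odd degrees. Thus all primitive elements of $H(\bar M)$ are odd, and they generate it.

The first non-zero differential of the spectral sequence would map primitive elements to primitive elements of even degree. It would therefore vanish on a set of generators, which is impossible. So the spectral sequence degenerates.
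\end{proof}

\section{Independence of the deformation parameter}\label{s-ind}

\begin{proposition}\label{p-ind}
If $q$ is not a root of unity, then $r_k$, $r_k'$, and $r_k''$ have their generic values for all $k$.
\end{proposition}

The case $k=0$ is trivial, so let $k\ge1$. We write $q^{1/2}=e^{\pi i\hbar/2}$ with $\hbar\in\C\setminus\Q$ and work with the KZ equations.

\subsection*{Homology of configuration spaces}
Put
\[
U=U_k=\{x\in\C^k\mid x_j\ne\pm i,\ x_j\ne x_l\text{ for }j\ne l\}.
\]
This is the moduli space of the line with the marked points $x_1,\dots,x_k,i,-i,\infty$. Its compactification $\bar U=\overline M_{0,k+3}$ is a smooth projective variety over $\Q(i)$ with an action of $S_k$ and a morphism to $(\PP^1)^k$. The boundary $D=\bar U\setminus U$ is a divisor with normal crossings \cite{Kn}. Along each component the points $x_j$ with $j$ in some set $L$ come together. Accordingly
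\[
D=D^f+D^\infty+D^c .
\]
Here $D^f$ is the preimage of the set where some $x_j=\pm i$, and $D^\infty$ is the preimage of the set where some $x_j=\infty$. Along the components of $D^c$ the points collide away from $\pm i$ and $\infty$.

Let $W$ be $W_k$ or $E_k$, and let $\WW$ be the $S_k$-equivariant local system of $W$-valued solutions of the adjoint KZ equations on $U$. Let $\tilde U$ be the real oriented blow-up of $\bar U$ along $D$. It is a compact manifold with corners with interior $U$. Suppose that $D=D'+D''$, where $D'$ is a sum of some of the three divisors above. Let $\partial'\subset\tilde U$ be the preimage of $D'$, and put
\[
\mathcal H(D')=H_k(\tilde U,\partial';\WW)_{S_k}.
\]
A closed oriented semialgebraic $k$-dimensional submanifold of $U$, with a section of $\WW$ on it, defines a class in $\mathcal H(D')$ if its closure in $\bar U$ avoids $D''$.

Let $\Pi=\Pi_k$ be the product of the disjoint arcs
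\[
x_j=j(1-y_j^2)+iy_j,\qquad -1<y_j<1,\quad j=1,\dots,k.
\]
The arcs arrive at $\pm i$ from different directions. Hence $|x_j-x_l|$ is at least a fixed positive multiple of the distance from $x_j$ to $\{\pm i\}$, and the closure of $\Pi$ avoids $D^c+D^\infty$. For $b\in W$ let $\Pi(b)\in\mathcal H(D^f)$ be the class of $\Pi$ with the section corresponding to $b$ near the real point $(1,\dots,k)$.

Now let $b\in E_k$. Then $b\ot1$ commutes with $C_{1,k+1}+\dots+C_{k,k+1}$. By \eqref{e-psi}, the solution corresponding to $b\ot1$ is single valued and holomorphic near $x_{k+1}=\infty$, with value $\Psi_kb\Psi_k^{-1}\ot1$ there. So for large $\varrho$ it defines a class $\Pi'(b)$ carried by the tube $\Pi_k\times\{|x_{k+1}|=\varrho\}\subset U_{k+1}$.

\begin{lemma}\label{l-betti}
\textup{(i)} The map $W\to\mathcal H(D^f)$, $b\mapsto\Pi(b)$, is bijective.

\textup{(ii)} The image of $\Pi(b)$ in $\mathcal H(D^f+D^c)$ is zero if and only if $A_kb=0$.

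\textup{(iii)} For $b\in E_k$ we have $\Pi'(b)=\pm\Pi_{k+1}(\dd b)$, the sign depending only on $k$.
\end{lemma}

\begin{proof}
(a) We first compute two groups by compression, compare \cite{Bi}. Let $(D',\Sigma,\gamma)$ be one of the triples
\[
(D^f+D^c,\ \C,\ [-i,i]),\qquad (D^\infty+D^c,\ \PP^1\setminus\{\pm i\},\ \R\cup\{\infty\}).
\]
Removing the preimage of $D''$ from $\tilde U$ does not change the relative cohomology, and what remains is proper over $\Sigma^k$. So for any local system $\mathcal L$ on $U$,
\[
H^*(\tilde U,\partial';\mathcal L)=H^*(\Sigma^k,u_!\mathcal L),\qquad u\colon U\hookrightarrow\Sigma^k .
\]
There is an isotopy of open embeddings $\Sigma\to\Sigma$ which starts at the identity, fixes $\gamma$ pointwise, and has images shrinking to a basis of neighbourhoods of $\gamma$. On $\Sigma^k$ it preserves both $U$ and its complement. Hence restriction to the $k$-th power of any of these neighbourhoods is an isomorphism. Passing to the limit over neighbourhoods of the compact set $\gamma^k$, we obtain
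\[
H^*(\Sigma^k,u_!\mathcal L)=H^*_c(\gamma^k\cap U,\mathcal L).
\]
The set $\gamma^k\cap U$ consists of $k!$ open simplices, which $S_k$ permutes freely. Dually, $\mathcal H(D')$ is the space of sections of $\WW$ over one of these simplices. The same holds for the dual local system $\WW^\vee$.

(b) By Poincar\'e--Lefschetz duality, the intersection pairing between $\mathcal H(D^f)$ and the group $\mathcal H(D^\infty+D^c)$ formed with $\WW^\vee$ is perfect. By (a) the latter is carried by the real chambers. This identifies $\mathcal H(D^f)$ with $W$ as follows. Given a cycle transversal to $\R^k$, move its coefficients at the real points to the chamber $x_1<\dots<x_k$ by $S_k$, and add them with the intersection signs. The cycle $\Pi$ has exactly one real point and is transversal there. This proves (i).

(c) The tube has the two real points $(1,\dots,k,\pm\varrho)$, where the circle crosses the real axis in opposite directions. The coefficient at the first point is $b\ot1$. The second point is reached along a half circle and is moved to the standard chamber by a cyclic permutation of sign $(-1)^k$. The coefficient then becomes $\sigma_1\cdots\sigma_k(b\ot1)=1\ot b$. So the tube corresponds to $\pm(b\ot1-(-1)^k1\ot b)$, and (iii) follows from \eqref{e-d}.

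(d) Shrink the real parts of the coordinates on $\Pi$ linearly to zero. Collisions occur only at the end, on the walls $y_j=y_l$. Thus in $\mathcal H(D^f+D^c)$ the cycle $\Pi$ is homologous to the sum of the $k!$ simplices on the segment $(-i,i)$, one for each ordering of the $y_j$. Moving the simplex of the permutation $w$ to the standard one changes the orientation by $\sgn(w)$. During the motion the real parts keep their order. Seen along the real direction, the strands therefore move in parallel planes, one behind the other. The resulting braid is the lift of $w$ in which any two strands cross at most once and all crossings have the same sign. So the total coefficient is $A_k^+b$ or $A_k^-b$, up to an invertible operator. Now (ii) follows from (a).
\end{proof}

Thus $r_k$ and $r_k'$ are the ranks of the natural maps $\mathcal H(D^f)\to\mathcal H(D^f+D^c)$ for $W=W_k$ and $W=E_k$. Further, $r_k''$ is the rank of the tube map $\Pi_k(b)\mapsto\Pi'(b)$ followed by the natural map for $E_{k+1}$.

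\subsection*{Algebraic de Rham cohomology}

\begin{lemma}\label{l-dr}
The numbers $r_k$, $r_k'$, and $r_k''$ have the same values for all transcendental $\hbar$.
\end{lemma}

\begin{proof}
The local system $\WW^\vee$ is defined by a connection on the trivial bundle with fibre $W^*$ over $\bar U$, with logarithmic poles along $D$. Let $C_L$ be the sum of the $C_{jl}$ over $j<l$ in $L$. The residue along a component of $D^f+D^c$ is the transpose of $\pm\hbar\ad C_L$. Along a component of $D^\infty$ it is the transpose of $\pm\hbar\ad(C_{\{1,\dots,k\}}-C_{L^c})$, where $L^c$ is the complement of $L$. These operators are $\hbar$ times rational combinations of commuting Casimir operators. Their eigenvalues lie in $\hbar\Q$, so none is a non-zero integer.

Under this condition the logarithmic de Rham complex
\[
\KK(D')=\Omega^\bullet_{\bar U}(\log D)(-D')\ot W^*
\]
has hypercohomology $H^*(\tilde U,\partial';\WW^\vee)$, naturally in $D'$ \cite{De,EV}. Indeed, expand in local coordinates $w_j$ for the components of $D$ through a point, with residues $R_j$. The monomial $\prod w_j^{m_j}$ contributes the Koszul complex of the commuting operators $m_j+R_j$. This is exact unless all $m_j$ are zero, and along $D'$ we have $m_j\ge1$. Hence the $S_k$-invariant part of $\mathbb H^k(\bar U,\KK(D'))$ is dual to $\mathcal H(D')$. The natural map $\mathcal H(D^f)\to\mathcal H(D^f+D^c)$ is the transpose of the map induced by the inclusion $\KK(D^f+D^c)\subset\KK(D^f)$.

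Let $D_0\subset\bar U_{k+1}$ be the component along which $x_{k+1}$ alone goes to infinity. It is isomorphic to $\bar U_k$, and the other boundary components restrict to components of the same kind. Compose the Poincar\'e residue along $D_0$ with the transpose of $E_k\to E_{k+1}$, $b\mapsto b\ot1$. The latter map commutes with $\ad C_{jl}$ for $j,l\le k$, and its image is killed by $\ad(C_{1,k+1}+\dots+C_{k,k+1})$. So we obtain a map of complexes of degree $-1$,
\[
\mathrm{res}\colon\KK_{k+1}(D^f)\to\KK_k(D^f).
\]
Represent a hypercohomology class by a smooth logarithmic form $\omega$ which vanishes near $D^f$. Letting $\varrho\to\infty$ gives Leray's formula
\[
\int_{\Pi'(b)}\omega=\pm2\pi i\int_{\Pi_k(b)}\mathrm{res}\,\omega .
\]
Thus the tube map is a non-zero multiple of the transpose of the map induced by $\mathrm{res}$.

The spaces $W_k$ and $E_k$ and the tensor $C$ are defined over $\Q$. So the varieties, the complexes, the group actions, the inclusion, and $\mathrm{res}$ are all algebraic and defined over $\Q(i,\hbar)$. By GAGA and flat base change the three ranks can be computed over this field. For transcendental $\hbar$ and $\hbar'$, the isomorphism $\Q(i,\hbar)\to\Q(i,\hbar')$ with $\hbar\mapsto\hbar'$ identifies the two sets of data.
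\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-ind}]
For all but countably many $\hbar$, both $\hbar$ and $e^{\pi i\hbar}$ are transcendental. So the common values in Lemma~\ref{l-dr} are the generic ones. Now let $\hbar\notin\Q$ be arbitrary. If it is transcendental, we are done. If it is algebraic, then $q=(-1)^\hbar$ is transcendental by the Gelfond--Schneider theorem \cite{Ba}, and the values are generic by definition.
\end{proof}

\section{Proof of Theorems \ref{t-co} and \ref{t-ext}}\label{s-proof}

The ring structure will follow from the dimensions.

\begin{lemma}\label{l-hopf}
Let $H$ be a connected graded Hopf algebra over $\C$ with finite dimensional components. Suppose that its Poincar\'e series is $\prod_j(1+t^{m_j})$ with all $m_j$ odd. Then $H$ is an exterior algebra on primitive elements of the degrees $m_j$.
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the augmentation ideal of the graded dual of $H$. The Hopf algebra $\bigoplus_n\mathcal I^n/\mathcal I^{n+1}$ is generated by the primitive subspace $\mathcal I/\mathcal I^2$. By the Milnor--Moore theorem \cite{MM} it is the enveloping algebra of a graded Lie superalgebra $\mathfrak a$ generated by $\mathcal I/\mathcal I^2$. By the Poincar\'e--Birkhoff--Witt theorem, the Poincar\'e series determines the dimensions of the components of $\mathfrak a$ recursively. So $\mathfrak a$ has a basis of the degrees $m_j$. Being odd, it is abelian and equals $\mathcal I/\mathcal I^2$.

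The space $\mathcal P$ of primitive elements of $H$ is dual to $\mathcal I/\mathcal I^2$, so it also has a basis of the degrees $m_j$. The anticommutator of two of its elements is primitive of even degree, and hence zero. The resulting Hopf algebra map $\ext\mathcal P\to H$ is injective on primitive elements and therefore injective. Comparing dimensions, it is bijective.
\end{proof}

\subsection*{Proof of Theorem~\ref{t-co}}
Part (b) is Lemma~\ref{l-B}. Let $G_q$ first be $\SL_q(N)$, $\SO_q(N)$, or $\Sp_q(N)$. By Proposition~\ref{p-red}, $H(\gd)=H(\Lam)=H(\Li)$, and this is a connected graded Hopf algebra. By \eqref{e-ranks} and Propositions~\ref{p-gen} and~\ref{p-ind}, it has the Poincar\'e series of $H(\g)\ot\ext\mathfrak y$. Lemmas~\ref{l-lie}\,(iii) and~\ref{l-hopf} now give (a).

For $\GL_q(N)$ and $\Ort_q(N)$ the differential graded algebras $\Lam$ and $\Li$ are those of $\SL_q(N)$ and $\SO_q(N)$. The bijection $\BB\ot H(\Lam)\to H(\gd)$ of Proposition~\ref{p-red} is multiplicative because $\BB$ is central. This completes the proof.\qed

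\subsection*{Proof of Theorem~\ref{t-ext}}
By Propositions~\ref{p-flat} and~\ref{p-ind}, the algebras $\Lam$ and $U(\n)$ have the same Poincar\'e series. In type A we have $U(\n)=\ext(\End V)$. In the other types the formula follows from \eqref{e-G} and the Poincar\'e--Birkhoff--Witt theorem.

It remains to consider the quadratic relations. The ideal $K'\subset J$ of Lemma~\ref{l-sev} is a direct summand, and it has the same rank as $J$ in degree two. So it contains $J_2=\ker(1-\sigma)$ and the ideal generated by $J_2$. On the other hand $\dim U(\n')_6=\dim U(\n)_6+1$. Hence, for transcendental $q$,
\[
\dim\sum_{j=1}^5\ker(1-\sigma_j)<\dim\ker A_6\qquad\text{in }\gl^{\ot6}.
\]
Now let $q$ be any number which is not a root of unity. Since $r_2$ is generic, $\ker(1-\sigma)$ is the specialisation of the generic kernel. So the left hand side is at most its generic value. The right hand side equals its generic value by Proposition~\ref{p-ind}. The inequality therefore persists.\qed

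\end{document}
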